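\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\HS}{L_{\rm HS}(U,H)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\rm HS}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\title{A fixed point proof for evolution equations\\ with cylindrical stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

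\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kosmala and Riedle on existence and pathwise uniqueness for evolution equations with multiplicative cylindrical $\alpha$-stable noise, $\alpha\in(1,2)$. The solution is obtained from Banach's fixed point theorem, on the given probability space and on the whole time interval. The required maximal inequality is derived directly from the characteristic function of the noise. Compactness, analyticity and fractional powers of the generator are not needed.
\end{abstract}

\section{Introduction}

The canonical $\alpha$-stable cylindrical L\'evy process $L$ on a Hilbert space $U$ is the heavy-tailed counterpart of cylindrical Brownian motion. In infinite dimensions it does not take values in $U$, and its projections have infinite variance. The two usual tools for solving a stochastic equation, the L\'evy--It\^o decomposition and the It\^o isometry, are therefore not at hand. We consider, for $\alpha\in(1,2)$, the equation
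\begin{equation}\label{eq.SPDE}
\mathrm{d}X(t)=\big(AX(t)+F(X(t))\big)\ud t+G(X(t-))\ud L(t),\qquad t\in[0,T],
\end{equation}
in a Hilbert space $H$, where $A$ generates a strongly continuous semigroup $S$, and where $F\colon H\to H$ and $G\colon H\to\HS$.

Additive noise was studied by Brze\'zniak and Zabczyk \cite{BZ} and by Riedle \cite{R}. The stochastic integral needed for multiplicative noise is due to Jakubowski and Riedle \cite{JR}, and Bod\'o and Riedle \cite{BR} showed that the integrable predictable processes are those with paths in $L^\alpha$. We know of three existence proofs for \eqref{eq.SPDE}. Kosmala and Riedle \cite{KR} proved existence and uniqueness by combining tightness of the Picard iterates, Skorokhod's representation, a non-linear Gronwall inequality and an abstract Yamada--Watanabe theorem. Bod\'o, Riedle and T\'ybl \cite{BRT} obtained existence under Lipschitz and boundedness conditions from tightness of Yosida approximations. Recently Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} proved existence and uniqueness for arbitrary cylindrical L\'evy noise and Lipschitz coefficients, a generality we do not aim at. They use an Euler--Peano scheme along stopping times, semimartingale calculus in an \'Emery-type topology and a stochastic Gronwall inequality.

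Both \cite{KR} and \cite{BRT} set the contraction principle aside for the same reason. Their estimate bounds moments of order $p<\alpha$ of the integral by the moment of order $\alpha$ of the integrand, so it cannot be iterated in one space. The purpose of this note is to show that this loss can be avoided. For a contraction semigroup we prove
\begin{equation}\label{eq.intro}
\E\Big[\sup_{t\le T}\Big\lVert\int_0^tS(t-s)\Psi(s)\ud L(s)\Big\rVert\Big]
\le\frac{4\alpha}{\alpha-1}\,\E\Big[\Big(\int_0^T\hs{\Psi(s)}^\alpha\ud s\Big)^{1/\alpha}\Big].
\end{equation}
The root is inside the expectation, so both sides are first moments and the Picard map is a contraction. This yields Theorem~\ref{th.main}, which contains the main theorem of \cite{KR}. The proof has three ingredients.
\begin{itemize}
\item[(a)] The function $g(x)=1-e^{-\norm{x}^2/2}$ is a Gaussian average of the functions $1-\cos\scapro{x}{h}$. The effect of a noise increment on $g$ can thus be read off from the characteristic function, and no L\'evy measure is needed. This averaging is familiar from proofs of the Minlos--Sazonov theorem; see \cite[Ch.~VI]{VTC}.

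\item[(b)] We stop when either the convolution or $\int\hs{\Psi}^\alpha\ud s$ becomes large. This is Lenglart's domination argument \cite{Le}, and it is what moves the root inside the expectation. For real-valued stable integrals, related tail and moment bounds go back to Gin\'e and Marcus \cite{GM} and to Rosi\'nski and Woyczy\'nski \cite{RW}.

\item[(c)] Contractions can only decrease $g$, so the semigroup requires no separate estimate. Maximal inequalities for contraction semigroups originate with Kotelenez \cite{Ko}, and van Neerven and Veraar \cite{NV} derive such inequalities from discrete recursions, as we do. The dilation method of Hausenblas and Seidler \cite{HS} would be an alternative, but we do not need it.
\end{itemize}

Section~\ref{se.prelim} recalls the definitions of the noise and of the integral. Section~\ref{se.estimates} proves \eqref{eq.intro}, and Section~\ref{se.SPDE} states and proves the main result. No result of \cite{KR,BR,BRT,BCJR} is used.

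\section{Preliminaries}\label{se.prelim}

Let $U$ and $H$ be real separable Hilbert spaces, and let $\HS$ be the space of Hilbert--Schmidt operators with norm $\hs{\cdot}$. We fix $\alpha\in(1,2)$, $T>0$ and a filtered probability space $(\Omega,\F,P,(\F_t))$ whose filtration is, as usual, completed.

A \emph{canonical $\alpha$-stable cylindrical L\'evy process} is a family of continuous linear maps $L(t)\colon U\to L^0(\Omega,\F,P)$, $t\ge0$, such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is an $(\F_t)$-L\'evy process for all $u_1,\dots,u_n\in U$, and $\E[e^{iL(t)u}]=e^{-t\norm{u}^\alpha}$. For $\psi\in\HS$ and $s\le t$ there is an $H$-valued random variable $\xi=\psi(L(t)-L(s))$ with $\scapro{\xi}{h}=(L(t)-L(s))(\psi^*h)$ for all $h\in H$; see \cite[Th.~VI.5.2, Prop.~VI.5.3]{VTC}. It is $\F_t$-measurable and independent of $\F_s$, and
\begin{equation}\label{eq.char}
\E\big[e^{i\scapro{\xi}{h}}\big]=e^{-(t-s)\norm{\psi^*h}^\alpha}\qquad\text{for all }h\in H.
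\end{equation}

Let $\Lambda$ be the space of adapted $\HS$-valued processes with c\`agl\`ad paths. For $\Psi\in\Lambda$ we define the finite \emph{random variable}
\[
\norm{\Psi}_{\alpha,t}:=\Big(\int_0^t\hs{\Psi(s)}^\alpha\ud s\Big)^{1/\alpha}.
\]
A process is \emph{simple} on $[0,t]$ if it has the form
\begin{equation}\label{eq.simple}
\Psi=\sum_{k=1}^n\Psi_k\1_{(t_{k-1},t_k]},\qquad 0=t_0<\dots<t_n=t,
\end{equation}
where $\Psi_k$ is $\F_{t_{k-1}}$-measurable and takes finitely many values in $\HS$. Its integral is $\int_0^t\Psi\ud L=\sum_k\Psi_k\Delta_kL$, where $\Psi_k\Delta_kL$ equals $\psi(L(t_k)-L(t_{k-1}))$ on the event $\{\Psi_k=\psi\}$.

The integral in \eqref{eq.SPDE} is the extension to $\Lambda$ constructed in \cite[Th.~4.2, Th.~5.1, Lem.~5.2]{JR}. We use only two facts from this construction. For every $\Psi\in\Lambda$:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} the process $t\mapsto\int_0^t\Psi\ud L$ is adapted and has a c\`adl\`ag version;
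\item\label{I2} for each $t$ there are simple processes $\Phi^m$ such that $\norm{\Phi^m-\Psi}_{\alpha,t}\to0$ and $\int_0^t\Phi^m\ud L\to\int_0^t\Psi\ud L$, both in probability.
\end{enumerate}
Property \ref{I2} restates the definition. In \cite{JR}, $\Psi$ is approximated by step processes in the Skorokhod topology, which is stronger than that of $L^\alpha$, and their coefficients are in turn approximated by finitely valued ones. A diagonal sequence gives $(\Phi^m)$.

Finally, let $S$ be a strongly continuous semigroup of contractions on $H$. The map $(s,\psi)\mapsto S(s)\psi$ is continuous from $\R_+\times\HS$ to $\HS$, by dominated convergence in the series defining $\hs{\cdot}$. Hence $s\mapsto S(t-s)\Psi(s)$ is adapted and c\`agl\`ad on $[0,t]$ for $\Psi\in\Lambda$, and we can define
\[
Y_\Psi(t):=\int_0^tS(t-s)\Psi(s)\ud L(s),\qquad t\in[0,T].
\]

\section{Tail and moment estimates}\label{se.estimates}

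We estimate first one increment, then a discrete convolution, and then $Y_\Psi$. Throughout, $g(x):=1-e^{-\norm{x}^2/2}$ for $x\in H$.

\begin{Lemma}\label{le.one}
For $x\in H$, $\psi\in\HS$ and $s\le t$ we have
\[
\E\big[g\big(x+\psi(L(t)-L(s))\big)\big]\le g(x)+(t-s)\hs{\psi}^\alpha .
\]
\end{Lemma}

\begin{proof}
Let $\xi=\psi(L(t)-L(s))$. By \eqref{eq.char}, every $h\in H$ satisfies
\begin{equation}\label{eq.cos}
\E\big[1-\cos\scapro{x+\xi}{h}\big]
=1-e^{-(t-s)\norm{\psi^*h}^\alpha}\cos\scapro{x}{h}
\le1-\cos\scapro{x}{h}+(t-s)\norm{\psi^*h}^\alpha .
\end{equation}
Let $\pi_n$ be the orthogonal projection onto the span of the first $n$ vectors of an orthonormal basis $(h_j)$ of $H$, and let $\gamma_n$ be the standard Gaussian measure on this span. Then $\int(1-\cos\scapro{y}{h})\,\gamma_n(\mathrm{d}h)=g(\pi_ny)$ for $y\in H$, and Jensen's inequality gives
\[
\int\norm{\psi^*h}^\alpha\,\gamma_n(\mathrm{d}h)\le\Big(\sum_{j\le n}\norm{\psi^*h_j}^2\Big)^{\alpha/2}\le\hs{\psi}^\alpha .
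\]
Integrate \eqref{eq.cos} with respect to $\gamma_n$ and let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{le.discrete}
Let $\Psi$ be as in \eqref{eq.simple} and let $R_1,\dots,R_n$ be linear contractions on $H$. Define $Y_0=0$ and $Y_k=R_k(Y_{k-1}+\Psi_k\Delta_kL)$. Then
\[
P\Big(\max_{k\le n}\norm{Y_k}>r\Big)\le4\,\E\big[1\wedge r^{-\alpha}\norm{\Psi}_{\alpha,t}^\alpha\big]\qquad\text{for all }r>0.
\]
\end{Lemma}

\begin{proof}
Replacing $\Psi$ by $\Psi/r$, we may take $r=1$. Let $a_k=\norm{\Psi}_{\alpha,t_k}^\alpha$. Since $g(R_ky)\le g(y)$, and since $Y_{k-1}$ and $\Psi_k$ are $\F_{t_{k-1}}$-measurable, Lemma~\ref{le.one} and independence give
\[
\E\big[g(Y_k)-g(Y_{k-1})\,\big|\,\F_{t_{k-1}}\big]\le a_k-a_{k-1}.
\]
The events
\[
B_k=\{a_k\le1\text{ and }\norm{Y_j}\le1\text{ for all }j<k\},\qquad k=1,\dots,n,
\]
decrease in $k$, and $B_k\in\F_{t_{k-1}}$ because $a_k$ is $\F_{t_{k-1}}$-measurable. Put $N=\sum_k\1_{B_k}$, so that $B_k=\{N\ge k\}$. Multiplying the last inequality by $\1_{B_k}$, taking expectations and summing over $k$, we obtain
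\[
\E[g(Y_N)]\le\E[a_N]\le\E[1\wedge a_n].
\]
If $a_n\le1$ and $\max_k\norm{Y_k}>1$, then $N$ is the first index with $\norm{Y_N}>1$, and so $g(Y_N)>1-e^{-1/2}>\frac13$. Therefore
\[
P\Big(\max_{k\le n}\norm{Y_k}>1\Big)\le P(a_n>1)+3\,\E[g(Y_N)]\le4\,\E[1\wedge a_n].\qedhere
\]
\end{proof}

Taking $R_k=\Id$ shows that the approximating sequence in \ref{I2} is immaterial: for $\Psi\in\Lambda$ and \emph{any} simple processes $\Psi^m$,
\begin{equation}\label{eq.cont}
\norm{\Psi^m-\Psi}_{\alpha,t}\to0\text{ in probability}
\quad\Longrightarrow\quad
\int_0^t\Psi^m\ud L\to\int_0^t\Psi\ud L\text{ in probability}.
\end{equation}
To see this, apply Lemma~\ref{le.discrete} to $\Psi^m-\Phi^m$ with $\Phi^m$ from \ref{I2}. In particular the integral is linear and commutes with bounded operators on $H$, since this is true for simple processes.

\begin{Theorem}\label{th.tail}
For each $\Psi\in\Lambda$ the process $Y_\Psi$ has an adapted c\`adl\`ag version, and this version satisfies
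\begin{equation}\label{eq.tail}
P\Big(\sup_{t\le T}\norm{Y_\Psi(t)}>r\Big)\le4\,\E\big[1\wedge r^{-\alpha}\norm{\Psi}_{\alpha,T}^\alpha\big]\qquad\text{for all }r>0.
\end{equation}
\end{Theorem}

\begin{proof}
Step 1. We prove \eqref{eq.tail} with the supremum restricted to a countable set $D\subseteq[0,T]$. By monotonicity we may assume that $D$ is finite. Choose simple $\Phi^m$ with $\norm{\Phi^m-\Psi}_{\alpha,T}\to0$ in probability. Represent $\Phi^m$ on a partition $(t_k)$ which contains $D$ and has mesh at most $1/m$, and write $[s]_m=t_{k-1}$ for $s\in(t_{k-1},t_k]$. The recursion of Lemma~\ref{le.discrete} for $\Phi^m$, with $R_k=S(t_k-t_{k-1})$, has the solution
\[
Y_k=\int_0^{t_k}S(t_k-[s]_m)\Phi^m(s)\ud L(s).
\]
For fixed $t=t_k\in D$ the integrand is simple, and its distance from $S(t-\cdot)\Psi$ in $\norm{\cdot}_{\alpha,t}$ is at most
\[
\norm{\Phi^m-\Psi}_{\alpha,t}+\big\lVert\big(S(t-[\,\cdot\,]_m)-S(t-\cdot)\big)\Psi\big\rVert_{\alpha,t}.
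\]
The second term tends to $0$ pathwise by dominated convergence. By \eqref{eq.cont} the integral converges to $Y_\Psi(t)$ in probability. The claim follows by letting $m\to\infty$ in Lemma~\ref{le.discrete}, using Fatou's lemma on the left and bounded convergence on the right.

Step 2. We construct the c\`adl\`ag version. Let $m\in\N$ and $h=T/m$. For $q\in\{h,2h,\dots,T\}$ and $t\in[q-h,q)$, and also for $t=q=T$, put
\[
Z_m(t):=S(t+h-q)\int_0^tS(q-s)\Psi(s)\ud L(s).
\]
By \ref{I1} the process $Z_m$ is adapted and c\`adl\`ag. For each $t$ the semigroup law gives
\[
Z_m(t)=S(h)Y_\Psi(t)=Y_{S(h)\Psi}(t)\qquad\text{a.s.}
\]
Thus $Z_m-Z_l$ is a c\`adl\`ag version of the convolution of $(S(T/m)-S(T/l))\Psi$, and the norm $\norm{\cdot}_{\alpha,T}$ of this integrand tends to $0$ pathwise as $m,l\to\infty$. Step~1 with $D=(\Q\cap[0,T])\cup\{T\}$ shows that $(Z_m)$ is a Cauchy sequence for uniform convergence in probability. Its limit is adapted and c\`adl\`ag, and it is a version of $Y_\Psi$ because $S(T/m)Y_\Psi(t)\to Y_\Psi(t)$. For this version the suprema over $D$ and over $[0,T]$ coincide, which proves \eqref{eq.tail}.
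\end{proof}

From now on $Y_\Psi$ denotes the c\`adl\`ag version.

\begin{Corollary}\label{co.moment}
With $c_\alpha=4\alpha/(\alpha-1)$, every $\Psi\in\Lambda$ satisfies
\[
\E\Big[\sup_{s\le t}\norm{Y_\Psi(s)}\Big]\le c_\alpha\,\E\big[\norm{\Psi}_{\alpha,t}\big]\qquad\text{for all }t\in[0,T].
\]
\end{Corollary}

\begin{proof}
Integrate \eqref{eq.tail}, with $t$ in place of $T$, over $r>0$, and use $\int_0^\infty1\wedge(z/r)^\alpha\ud r=\frac{\alpha}{\alpha-1}z$ for $z\ge0$.
\end{proof}

\section{Stochastic evolution equation}\label{se.SPDE}

Let $X_0$ be an $\F_0$-measurable $H$-valued random variable. No moments of $X_0$ are required. We use the convention $X(0-)=X(0)$.

\begin{Definition}
A \emph{mild solution} of \eqref{eq.SPDE} is an adapted c\`adl\`ag process $X$ in $H$ such that, for each $t\in[0,T]$, almost surely
\begin{equation}\label{eq.mild}
X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\ud s+\int_0^tS(t-s)G(X(s-))\ud L(s).
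\end{equation}
\end{Definition}

Our assumptions are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The semigroup satisfies $\norm{S(t)}\le1$ for all $t\ge0$.
\item\label{H2} For some $M$ we have $\norm{F(x)}\le M$ and $\hs{G(x)}\le M$ for all $x\in H$.
\item\label{H3} The maps $F\colon H\to H$ and $G\colon H\to\HS$ are Lipschitz, with constants $C_F$ and $C_G$.
\end{enumerate}

\begin{Theorem}\label{th.main}
Assume \ref{H1}--\ref{H3}. For every filtered probability space, every canonical $\alpha$-stable cylindrical L\'evy process $L$ on it, every $X_0$ and every $T>0$, equation \eqref{eq.SPDE} has a mild solution. Any two mild solutions are indistinguishable.
\end{Theorem}

\begin{Remark}
In the terminology of \cite{KR}, Theorem~\ref{th.main} asserts the existence of a strong mild solution together with pathwise uniqueness. Their main theorem reaches this conclusion under three assumptions (A1)--(A3), which imply ours.

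Assumption (A1) consists of \ref{H1}, conditions on the resolvent set which include $0\in\rho(A)$, and compactness of the embedding $D(A)\subset H$. Assumption (A2) requires, for some $\delta>0$ and $M_0\ge0$, that
\[
\norm{(-A)^\delta S(t)F(x)}\le M_0,\qquad\hs{(-A)^\delta S(t)G(x)}\le M_0\qquad\text{for }t\in(0,T],\ x\in H.
\]
Applying the bounded operator $(-A)^{-\delta}$ and letting $t\downarrow0$ gives \ref{H2} with $M=\norm{(-A)^{-\delta}}M_0$. Assumption (A3) requires $S(t)F$ and $S(t)G$ to be Lipschitz uniformly in $t\in[0,T]$, and the case $t=0$ is \ref{H3}.
\end{Remark}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th.main}]
(1) Let $\mathcal D$ be the set of adapted c\`adl\`ag processes in $H$, with indistinguishable processes identified. For $X\in\mathcal D$ the process $G(X(\cdot-))$ belongs to $\Lambda$, and the Lebesgue integral in \eqref{eq.mild} is adapted and continuous in $t$. By Theorem~\ref{th.tail} the right side of \eqref{eq.mild} defines a process $K(X)\in\mathcal D$. The mild solutions are exactly the fixed points of $K$.

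Consider the set
\[
\mathcal X:=\Big\{X\in\mathcal D:\ \E\Big[\sup_{t\le T}\norm{X(t)-S(t)X_0}\Big]<\infty\Big\},
\]
and for $\beta\ge0$ equip it, following Bielecki \cite{Bi}, with the weighted metric
\[
d_\beta(X,X'):=\sup_{t\le T}e^{-\beta t}\,\E\Big[\sup_{s\le t}\norm{X(s)-X'(s)}\Big].
\]
This metric is complete: it is equivalent to $d_0$, and $\mathcal X$ is a translate of the Banach space of adapted c\`adl\`ag processes with integrable supremum. By \ref{H2} and Corollary~\ref{co.moment}, every $X\in\mathcal D$ satisfies
\[
\E\Big[\sup_{t\le T}\norm{K(X)(t)-S(t)X_0}\Big]\le MT+c_\alpha MT^{1/\alpha}.
\]
Thus $K$ maps all of $\mathcal D$ into $\mathcal X$. In particular every mild solution lies in $\mathcal X$, and it suffices to show that $K$ is a strict contraction of $(\mathcal X,d_\beta)$ for some $\beta$.

(2) Let $X,X'\in\mathcal X$ and $t\in[0,T]$. We apply H\"older's inequality to the drift and Corollary~\ref{co.moment} to the stochastic term. Since c\`adl\`ag paths have at most countably many jumps, \ref{H3} gives
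\begin{equation}\label{eq.lip}
\E\Big[\sup_{s\le t}\norm{K(X)(s)-K(X')(s)}\Big]\le C\,\E\Big[\Big(\int_0^t\norm{X(s)-X'(s)}^\alpha\ud s\Big)^{1/\alpha}\Big],
\end{equation}
where $C=C_FT^{1-1/\alpha}+c_\alpha C_G$. Put $V(t)=\sup_{s\le t}\norm{X(s)-X'(s)}$, with $V(t)=0$ for $t<0$. For any $h>0$, splitting the last integral at $(t-h)\vee0$ bounds the right side of \eqref{eq.lip} by
\[
C\,\E\big[T^{1/\alpha}V(t-h)+h^{1/\alpha}V(t)\big]\le C\big(T^{1/\alpha}e^{-\beta h}+h^{1/\alpha}\big)e^{\beta t}d_\beta(X,X').
\]
Choose $h$ with $Ch^{1/\alpha}\le\frac14$, and then $\beta$ with $CT^{1/\alpha}e^{-\beta h}\le\frac14$. This gives
\[
d_\beta(K(X),K(X'))\le\tfrac12\,d_\beta(X,X'),
\]
and Banach's fixed point theorem completes the proof.
\end{proof}

\begin{Remark}
The Picard iterates started at $S(\cdot)X_0$, for which \cite{KR} extracts a weakly convergent subsequence, therefore converge to the solution in the metric $d_0$ at the rate $O(2^{-n})$.
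\end{Remark}

\end{document}
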